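\documentclass[12pt]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Exact aging exponents and phase diagram\\ of a hierarchical model without disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hierarchical model of Geppert, Rieger and Schreckenberg ages without disorder. Its decay exponents were found numerically to be $\Gamma$ and $\Gamma+1$, where $\Gamma$ is the exponent of ordinary ultrametric diffusion. We determine the aging behaviour rigorously for all branching numbers, provided the attractor states empty quickly. The pair $(\Gamma,\Gamma+1)$ belongs to only one of three phases. In that phase we obtain the scaling function in closed form and show that a new exponent can take over at late times. On a phase boundary the model is dynamically ultrametric.
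\end{abstract}

\section{Introduction}

Glassy materials remain out of equilibrium for as long as they can be observed. The clearest sign of this is {\it aging}: the relaxation of a spin glass depends on the time $t_w$ that the sample has spent at low temperature before the measurement \cite{Lundgren}. In simulations \cite{Rieger} the autocorrelation function takes the form
\begin{equation}\label{scaling}
C(t,t_w)\approx t^{-x}\,\Phi(t/t_w),
\end{equation}
with a quasi-equilibrium decay $t^{-x}$ for $t\ll t_w$ and a faster decay $t^{-\lambda}$ for $t\gg t_w$.

Many explanations of this behaviour start from a hierarchy in phase space. Symmetric diffusion on a regular tree is exactly solvable and gives a power law with log-periodic oscillations \cite{OS,Schreck,BZ}, but no dependence on $t_w$. Aging appears in the tree model of Sibani and Hoffmann \cite{SH} and in the trap models of Bouchaud and Dean \cite{Bouchaud,BD}. Yoshino \cite{Yoshino} derived (\ref{scaling}) for reversible diffusion on trees with multifractal weights. Aging theorems have since been proved for trees with random trapping times \cite{GG,FH} and for logarithmically correlated random landscapes \cite{CLMS}. Solvable one-dimensional landscapes with growing barriers were studied in \cite{LL}.

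A stronger form of aging is the dynamical ultrametricity of Cugliandolo and Kurchan \cite{CK}, which involves infinitely many time scales. Bertin and Bouchaud \cite{BB} showed that the random trap model has this property exactly at its critical temperature, where the correlation tends to $1-\ln t/\ln t_w$.

Geppert, Rieger and Schreckenberg \cite{GRS} proposed a tree model with no random ingredient. From a numerical solution they obtained $x=\Gamma$ and $\lambda=\Gamma+1$, and concluded that three of the five parameters have no influence on the dynamics. They refer to a thesis for analytic calculations, which we have not been able to consult. We know of no published derivation of these exponents. The model violates detailed balance, so the spectral methods of \cite{OS,Schreck,Yoshino} do not apply directly.

Here we prove the law of \cite{GRS}, find its range of validity, and determine what replaces it elsewhere. The three parameters turn out to matter, and a phase diagram results. The model is defined in the next section. The theorems and their proofs follow, and we close with an interpretation.

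\section{The Model}

The backbone is a regular tree with branching number $n$, whose vertices have heights $l=0,1,2,\dots$. Each leaf is a {\it free} state of height $0$. A vertex $v$ of height $l\ge1$ carries two {\it blocks} of states, which are also said to have height $l$:
\begin{itemize}
\item a {\it trap} $P_v$, whose $m^l$ states are the leaves of an $m$-ary tree of height $l$;
\item an {\it attractor} $O_v$ with $a^l$ states.
\end{itemize}
In \cite{GRS} free and trap states are called non-equilibrium and quasi-equilibrium states, and $a$ is written $n_a$. We take $n,m,a\ge2$. The subtree $Q_v$ consists of all states at or below $v$. Its size obeys
\[
A_0=1,\qquad A_l=nA_{l-1}+m^l+a^l .
\]
A walker starts on a free state and moves by the following rules.
\begin{enumerate}
\item Apart from the exceptions below, it hops to any other state at rate $r^{h-1}$, where $h$ is the height of the smallest subtree containing both states.
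\item Within a trap $P_v$ the rate is $r^{j-1}$, where $j$ is the height of the lowest common ancestor in the $m$-ary tree. Hops from $P_v$ to the rest of $Q_v$ are forbidden.
\item From $O_v$ it hops to each state of $P_v$ at rate $s^l$.
\end{enumerate}
Throughout we write
\begin{equation}\label{param}
b=\max(m,a),\quad c=\max(n,m,a),\quad q=cr,\qquad\mbox{and assume}\quad q<1,\quad ms>q .
\end{equation}
The first condition keeps the total rates finite in an infinite tree. The second says that deep attractors empty mainly into their traps, as intended in \cite{GRS}.

Every state of a subtree of height $l$ leaves that subtree at the same rate,
\[
\Lambda_l=\sum_{i\ge l}(A_{i+1}-A_i)\,r^i .
\]
A subtree or block is always entered uniformly from outside. Since $\Lambda_k\to0$, the infinite tree is the limit $k\to\infty$ of the trees of height $k$ used in \cite{GRS}, and we work in this limit.

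Let $J_v$ be the sum over states of their probability times $r^{h-1}$, where $h$ is now the height of the smallest subtree containing the state and $Q_v$. The traps at $v$ and at its ancestors are omitted from the sum. Denoting probabilities by the same letters as the sets, the master equations of \cite{GRS} read, for $v$ of height $l$ and any child $v'$ of $v$,
\begin{equation}\label{master}
\begin{split}
\dot Q_{v'}&=A_{l-1}J_v-M_lQ_{v'},\\
\dot O_v&=a^lJ_v-\mu_lO_v,\\
\dot P_v&=m^lJ_v+m^l\sigma_lO_v-\Lambda_lP_v .
\end{split}
\end{equation}
The abbreviations are
\[
\sigma_l=s^l-r^{l-1},\qquad M_l=\Lambda_l+A_lr^{l-1}=\Lambda_{l-1}+A_{l-1}r^{l-1},\qquad \mu_l=M_l+m^l\sigma_l .
\]

Let $p_l$ and $o_l$ be the probabilities of being in some trap or some attractor of height $l$. Let $F_l$ be the probability of a height at most $l$. Summing (\ref{master}) over all vertices of height $l$ gives
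\begin{equation}\label{level}
\begin{split}
\dot F_{l-1}&=nA_{l-1}H_l-M_lF_{l-1},\\
\dot o_l&=a^lH_l-\mu_lo_l,\\
\dot p_l&=m^lH_l+m^l\sigma_lo_l-\Lambda_lp_l ,
\end{split}
\end{equation}
where $H_l=\sum_vJ_v$. A state of height $j$ has $(n-1)n^{h-1-l}$ vertices of height $l$ at each distance $h>\max(j,l)$, and $n^{\max(j-l,0)}$ closer ones. Therefore
\begin{equation}\label{H}
H_l=w_lF_{l-1}+\sum_{j\ge l}n^{j-l}(u_jp_j+w_jo_j),\qquad
u_j=\frac{(n-1)r^j}{1-nr},\quad w_j=u_j+r^{j-1}.
\end{equation}

We also need the return probability for symmetric diffusion on an infinite $m$-ary tree \cite{OS,Schreck},
\begin{equation}\label{g}
g(t)=(m-1)\sum_{j\ge1}m^{-j}e^{-\gamma_jt},\qquad \gamma_j=\frac{1-r}{1-mr}\,m^jr^{j-1}.
\end{equation}
For $t\ge1$ it satisfies $g(t)\asymp t^{-\Gamma}$ with $\Gamma=\ln m/|\ln(mr)|$. Here and below $\lesssim$ denotes an inequality up to a factor depending only on $n,m,a,r,s$, and $\asymp$ denotes both inequalities.

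\section{Results}

The autocorrelation function $C(t,t_w)$ is the probability that the walker occupies the same state at times $t_w$ and $t_w+t$. Its behaviour is described by $\Gamma$ and by
\begin{equation}\label{exps}
y=1-\frac{(n-1)(1-q)}{c-1},\qquad
\kappa=\frac{\ln(y/r)}{|\ln q|},\qquad
\delta=\frac{\ln(c/b)}{|\ln q|},\qquad
\Gamma'=\frac{\ln m}{|\ln q|}.
\end{equation}
Note that $q\le y<1$, with $y>q$ if $b>n$. Also $\Gamma'\ge\Gamma$, with equality only for $m=c$. The speed of the attractors enters through
\[
\theta=\frac{\ln(ar)}{\ln(ms)}\quad\mbox{if } ms<1,\qquad \theta=\infty\quad\mbox{if } ms\ge1 .
\]
For $b\neq n$ we define three phases and their exponents as follows.
\begin{center}
\begin{tabular}{c|c|c|c|c}
phase & branching numbers & $x$ & $\lambda$ & $\lambda_\infty$\\ \hline
I & $a>\max(m,n)$ & $\Gamma$ & $\Gamma+1$ & $\min(\Gamma+1,\kappa)$\\
II & $m\ge a,\ m>n$ & $\Gamma$ & $\kappa$ & $\kappa$\\
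III & $n>\max(m,a)$ & $\Gamma+\delta$ & $\Gamma+\delta+1$ & $\min(\Gamma+\delta+1,\kappa)$
\end{tabular}
\end{center}

\begin{theorem}\label{thm1}
Let $b\ne n$.
\begin{enumerate}
\item[(a)] If $\theta>x+1$, there is an $\varepsilon>0$ such that
\[
C(t,t_w)\asymp t^{-x}\min\bigl\{1,(t_w/t)^{\lambda-x}\bigr\}\qquad\mbox{for } 1\le t\le t_w^{1+\varepsilon}.
\]
If $\theta<x+1$ this fails, because $C(t,t)\gtrsim t^{1-\theta}$.
\item[(b)] If $ms\ge1$ and $t_w\ge1$ is fixed, then $t^{\lambda_\infty}C(t,t_w)$ stays between two positive constants as $t\to\infty$.
\item[(c)] If $ms\ge1$, then in phases I and II
\[
C(t,t_w)\asymp t_w\,t^{-\Gamma-1}+t_w^{\kappa-\Gamma'}\,t^{-\kappa}\qquad\mbox{for all } t\ge t_w\ge1 .
\]
\end{enumerate}
\end{theorem}

All branching numbers examined in \cite{GRS} lie in phase I, so part (a) accounts for the exponents found there. They occur in no other phase: in phase II one has $\Gamma<\kappa<\Gamma+1$, and in phase III one has $\delta>0$.

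Even in phase I the exponent $\Gamma+1$ can be transient. Take $n=7$, $m=5$, $a=9$, which are among the values used in \cite{GRS}, with $r=0.01$ and $s\ge1/5$. Then $\Gamma+1\approx1.537$ but $\kappa\approx1.436$, and the second term in (c) takes over at $t\approx t_w^{2.3}$.

In phase I the scaling function is explicit. Write $(z;q)_j=\prod_{i=0}^{j-1}(1-zq^i)$ and define
\begin{equation}\label{f}
f(\tau)=\frac{(\xi;q)_\infty}{(nr;q)_\infty}\sum_{j\ge0}\frac{(y;q)_j}{(q;q)_j}\,\xi^j\,e^{-yq^j\tau},
\qquad \xi=\frac{nr}{y}<1,
\end{equation}
\[
\varphi_l(t_w)=f(\Lambda q^lt_w)-f(\Lambda q^{l-1}t_w),\qquad \Lambda=\frac{a(a-1)}{(a-n)(1-q)} .
\]

\begin{theorem}\label{thm2}
In phase I with $\theta>\Gamma+1$,
\[
\frac{C(t,t_w)}{g(t)}=\Pi(t,t_w)+o(1),\qquad
\Pi(t,t_w)=\sum_{l\in\mathbb Z}\varphi_l(t_w)\,e^{-\Lambda q^lt},
\]
as $t,t_w\to\infty$. If $ms\ge1$ and $r$ is changed at time $t_w$ to $\tilde r<1/a$, the same holds with $g$ and $e^{-\Lambda q^lt}$ evaluated at $\tilde r$ and with $\varphi_l$ unchanged.
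\end{theorem}

The coefficients in (\ref{f}) are $\asymp\xi^j$. Hence $\varphi_l\asymp\min(\tau,\tau^{-\eta})$, where $\tau=q^lt_w$ and $\eta=\ln\xi/\ln q$. It follows that
\[
\Pi\asymp t_w/t\quad(t\ge t_w),\qquad 1-\Pi\asymp(t/t_w)^{\min(1,\eta)}\quad(t\le t_w,\ \eta\ne1).
\]
The function $\Pi$ is invariant when both times are multiplied by $1/(ar)$, whereas $t^\Gamma g(t)$ is asymptotically invariant under multiplication by $1/(mr)$. Thus (\ref{scaling}) holds up to oscillations with two different periods in $\ln t$.

A change of $r$ represents a temperature step, a problem raised in \cite{GRS}. With $\tilde q=a\tilde r$, the step replaces $t_w$ by the effective age $t_e=t_w^{\ln\tilde q/\ln q}$. For $t\ge t_e$ the scaling function is $\asymp(t_e/t)^{\ln q/\ln\tilde q}$, so its tail exponent records both temperatures.

On the boundary of phase III the aging is of a different kind.

\begin{theorem}\label{thm3}
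Let $b=n$ and $\theta>\Gamma+1$. As $t,t_w\to\infty$,
\[
\frac{C(t,t_w)}{g(t)}=\max\Bigl\{0,\ 1-\Bigl(\frac{\ln t}{\ln t_w}\Bigr)^{\chi}\Bigr\}+o(1),\qquad
\chi=\frac{1-r}{(n-1)r}>1 .
\]
Consequently $\hat C(t_1,t_2)=C(t_2-t_1,t_1)/g(t_2-t_1)$ is dynamically ultrametric:
\[
\hat C(t_1,t_3)=\min\{\hat C(t_1,t_2),\hat C(t_2,t_3)\}+o(1)
\]
as $t_1$, $t_2-t_1$ and $t_3-t_2$ tend to infinity.
\end{theorem}

The law of \cite{BB} corresponds to $\chi=1$ and needs random traps at one particular temperature. Here there is no disorder, the law holds for every $r<1/n$, and $\chi$ varies continuously with $r$.

The proofs rest on two estimates. One gives the occupation of the heights, and the other the probability of being found in the initial subtree.

\paragraph{Scales.}
The symbol $\nu$ denotes a constant in $(0,1)$ that may change from line to line. The recursion for $A_l$ gives
\begin{equation}\label{A}
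A_l=\begin{cases}(m^l+a^l)\,\frac{b}{b-n}\,(1+O(\nu^l)),&b>n,\\
(m^l+a^l)\,(l+O(1)),&b=n,\\
{\rm const}\cdot n^l\,(1+O(\nu^l)),&b<n.\end{cases}
\end{equation}
Hence $\Lambda_l=A_lr^l(c-1)/(1-q)$ up to a relative error $O(\nu^l)$, or $O(1/l)$ if $b=n$. In particular $\Lambda_l\asymp A_lr^l$ and $\Lambda_{l+1}/\Lambda_l\to q$. By (\ref{param}), $\mu_l=(ms)^l(1+O(\nu^l))$, and $\mu_l\ge\Lambda_l$ for all $l$.

For $t\ge1$ let $L(t)$ be the largest $l$ with $\Lambda_lt\ge4$. It exists because $\Lambda_0\ge5$. Then $\Lambda_{L(t)}t\asymp1$, and $q^{L(t)}\asymp1/t$ if $b\ne n$. We often use the elementary estimate
\begin{equation}\label{sum}
\sum_{l\ge0}q^{\beta l}e^{-Dq^lt}\asymp t^{-\beta}\qquad(t\ge1)
\end{equation}
for fixed $\beta,D>0$.

\begin{lemma}\label{occ}
Put $\omega_l(t)=(br)^l\min(t,1/\Lambda_l)$. Then
\[
o_l(t)\lesssim(ar)^l\min\{t,(ms)^{-l}\}\lesssim\omega_l(t),\qquad p_l(t)\lesssim\omega_l(t).
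\]
There is a constant $K$ with the following property for $t\ge1$. Suppose that $b>n$ and $l\ge L(t)+K$, or that $b<n$ and $l\ge K$. Then $o_l(t)\asymp(ar)^l\min\{t,(ms)^{-l}\}$. If also $(ms)^lt\ge1$, then $p_l(t)\asymp\omega_l(t)$.
\end{lemma}

\begin{proof}
Since $n^jw_j$ decreases with $j$, equation (\ref{H}) gives
\[
u_lF_l\le H_l-r^{l-1}o_l\le H_l\le w_l,\qquad u_l\asymp w_l\asymp r^l .
\]
The bound on $o_l$ follows from (\ref{level}). The source term for $p_l$ is
\[
m^l(H_l-r^{l-1}o_l)+(ms)^lo_l\lesssim(mr)^l+(ar)^l,
\]
which gives the bound on $p_l$.

These bounds show that $1-F_l\lesssim\sum_{j>l}\omega_j(t)$ throughout $[0,t]$. The sum is $\lesssim q^lt$ for $b>n$ and $\lesssim(b/n)^l$ for $b<n$. For large $K$ we thus have $F_l\ge1/2$ and $H_l\asymp r^l$ on $[0,t]$, which gives the lower bound on $o_l$. If $(ms)^lt\ge1$, the source term for $p_l$ is then $\gtrsim(br)^l$ on $[t/2,t]$, and the last claim follows.
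\end{proof}

\paragraph{Return to a subtree.}
For $0\le z<\Lambda_l$ define
\begin{equation}\label{W}
B_l(z)=m^l\Bigl(1+\frac{a^l\sigma_l}{\mu_l-z}\Bigr),\qquad
\rho_l(z)=\frac{r^{l-1}B_l(z)}{\Lambda_l-z},\qquad
W_l=A_l\prod_{i=1}^l\bigl(1+\rho_i(0)\bigr).
\end{equation}
The function $\rho_l$ is positive and increasing. Indeed
\[
\rho_l(z)=\frac{m^lr^{l-1}}{\mu_l-z}\cdot\frac{\mu_l+a^l\sigma_l-z}{\Lambda_l-z},
\]
and $\mu_l+a^l\sigma_l=\Lambda_l+(m^l+a^l)s^l+nA_{l-1}r^{l-1}>\Lambda_l$.

Since $B_l(0)=(m^l+a^l)(1+O(\nu^l))$, equation (\ref{A}) gives
\[
\rho_l(0)=\begin{cases}\frac{(b-n)(1-q)}{q(b-1)}+O(\nu^l),&b>n,\\
(\chi-1)/l+O(l^{-2}),&b=n,\\
O(\nu^l),&b<n.\end{cases}
\]
In the first case $b(1+\rho_l(0))\to y/r$, and in the last case $y/r=n$. Therefore
\begin{equation}\label{Wasy}
W_l\asymp(y/r)^l\quad(b\ne n),\qquad W_l\sim{\rm const}\cdot n^ll^{\chi}\quad(b=n).
\end{equation}

The next lemma is a rigorous version, for this irreversible model, of the picture of a growing equilibrated subtree \cite{SH,Yoshino}. The number $W_l$ plays the role of the statistical weight of a subtree.

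\begin{lemma}\label{ret}
Start the walker anywhere in a subtree of height $l$, and let $R_l(t)$ be the probability that it is in this subtree at time $t\ge1$. Then
\[
R_l(t)\asymp\min\{1,W_l/W_{L(t)}\}.
\]
\end{lemma}

\begin{proof}
First consider a walker that starts uniformly in a subtree of height $j$ and is removed on leaving it. Let $G_{ij}(\tau)$ be the probability of finding it at time $\tau$ in a given subtree of height $i\le j$ inside the first one. For $0\le z<\Lambda_j$ put
\[
Z_{ij}(z)=\int_0^\infty e^{z\tau}G_{ij}(\tau)\,d\tau,\qquad\mbox{so that}\quad Z_{jj}(z)=\frac1{\Lambda_j-z}.
\]
Apply the same transform to (\ref{master}) at a vertex of height $i$. The uniform initial condition adds $1/A_j$ to the transform of $J_v$, and we call the total $\hat J$. We get
\[
Z_{i-1,j}=\frac{A_{i-1}\hat J}{M_i-z},\qquad
\hat O=\frac{a^i\hat J}{\mu_i-z},\qquad
\hat P=\frac{B_i(z)\hat J}{\Lambda_i-z}.
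\]
By symmetry $Z_{ij}=nZ_{i-1,j}+\hat O+\hat P$. The definitions of $M_i$ and $\mu_i$ give
\[
a^i\,\frac{M_i-z}{\mu_i-z}=a^i+m^i-B_i(z),\qquad
B_i(z)\,\frac{M_i-z}{\Lambda_i-z}=B_i(z)+A_i\rho_i(z).
\]
Adding the three terms yields the exact recursion
\begin{equation}\label{rec}
\frac{Z_{ij}}{A_i}=\bigl(1+\rho_i(z)\bigr)\frac{Z_{i-1,j}}{A_{i-1}} .
\end{equation}
As $\rho_i$ is increasing, we conclude that
\begin{equation}\label{Z}
Z_{lj}(z)\le\frac{W_l}{(\Lambda_j-z)W_j},\qquad\mbox{with equality at } z=0 .
\end{equation}

Now return to the original walker. Let $L=L(t)$ and $l\le L$, and let $Q^j$ be the subtree of height $j$ containing the starting point. From outside, $Q^j$ is entered uniformly and at total rate at most $A_jr^j$. Also $A_jr^j\le\Lambda_j-\Lambda_{j+1}$.

Consider paths that leave $Q^j$ but not $Q^{j+1}$, where $l\le j<L$. Decomposing at the last entrance into $Q^j$, their contribution to $R_l(t)$ is at most
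\[
\int_0^te^{-\Lambda_{j+1}(t-\tau)}A_jr^j\,G_{lj}(\tau)\,d\tau
\le A_jr^je^{-\Lambda_{j+1}t}Z_{lj}(\Lambda_{j+1})\le e^{-\Lambda_{j+1}t}\,\frac{W_l}{W_j}.
\]
In the same way, paths that leave $Q^L$ contribute at most $A_Lr^LZ_{lL}(0)\le W_l/W_L$. Thus
\[
R_l(t)\le e^{-\Lambda_lt}+\sum_{j=l}^{L-1}e^{-\Lambda_{j+1}t}\frac{W_l}{W_j}+\frac{W_l}{W_L}\lesssim\frac{W_l}{W_L}.
\]
The last step holds because $\Lambda_jt$ grows at least geometrically in $L-j$, while $W_L/W_j$ grows at most geometrically.

For the lower bound, let $t'\in[t/2,t]$. At time $t'$ the walker is in one of the $n-1$ sister subtrees of $Q^L$ with probability at least $(n-1)A_Lr^Lt'e^{-\Lambda_Lt'}\gtrsim1$. From there it enters $Q^L$ at rate $A_Lr^L\asymp\Lambda_L$. Using (\ref{Z}) and $\Lambda_Lt\ge4$,
\[
R_l(t)\gtrsim\Lambda_L\int_0^{t/2}G_{lL}(\tau)\,d\tau
\ge\Lambda_L\bigl[Z_{lL}(0)-e^{-\Lambda_Lt/4}Z_{lL}(\Lambda_L/2)\bigr]\ge\Bigl(1-\frac2e\Bigr)\frac{W_l}{W_L}.
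\]
Finally, for $l>L$ we have $1\ge R_l\ge R_L\gtrsim1$.
\end{proof}

\paragraph{Splitting the autocorrelation function.}
Let $t,t_w\ge1$, and write $L=L(t)$ and $L_w=L(t_w)$. We split $C=C_P+C_O+C_R$. The term $C_P$ comes from paths that stay in one trap during the whole measurement, and $C_O$ from paths that stay in one attractor. The term $C_R$ contains all other paths.

An isolated trap of height $l$ has the return probability \cite{OS,Schreck}
\[
g_l(t)=m^{-l}+(m-1)\sum_{j=1}^lm^{-j}e^{-(\gamma_j-\Delta_l)t},\qquad \Delta_l=\frac{(m-1)(mr)^l}{1-mr}.
\]
Comparison with (\ref{g}) shows that $g\le g_l$. Moreover $e^{-\Delta_lt}g_l\le g$, since the left side is the probability of returning in the infinite $m$-ary tree without leaving a subtree of height $l$. Hence
\begin{equation}\label{CP}
\sum_lp_l(t_w)e^{-\Lambda_lt}\le\frac{C_P}{g(t)}\le\sum_lp_l(t_w)e^{-(\Lambda_l-\Delta_l)t}.
\end{equation}
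Here $\Lambda_l-\Delta_l\ge\Lambda_l/m$, because $A_{i+1}-A_i\ge m^{i+1}$.

For the attractors,
\[
\sum_lo_l(t_w)e^{-\mu_lt}\le C_O\le\sum_lo_l(t_w)e^{-(ms)^lt}.
\]
Lemma \ref{occ} and (\ref{sum}), with $ms$ in place of $q$, give
\begin{equation}\label{CO}
C_O\lesssim e^{-t}\quad(ms\ge1),\qquad C_O\lesssim t^{1-\theta}\min(1,t_w/t)\quad(ms<1).
\end{equation}

A walker that has left a block and come back is uniformly distributed on it. A trap state therefore contributes at most $R_l(t)/m^l$ to $C_R$, an attractor state at most $R_l(t)/a^l$, and a free state $R_0(t)$. By Lemma \ref{occ}, both $p_l/m^l$ and $o_l/a^l$ are $\lesssim\omega_l/m^l$. Lemma \ref{ret} now gives
\begin{equation}\label{CR}
C_R\lesssim\sum_{l\ge0}T_l,\qquad T_l=m^{-l}\omega_l(t_w)\min\{1,W_l/W_L\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $b\ne n$ we have $\omega_l(t_w)\asymp(b/c)^l\min(1,q^lt_w)$, and $x=\Gamma+\delta$ in all three phases.

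\smallskip\noindent{\it The term $C_P$.} We claim that
\begin{equation}\label{CP2}
C_P\asymp t^{-x}\min(1,t_w/t).
\end{equation}
The upper bound follows from (\ref{CP}), Lemma \ref{occ} and (\ref{sum}), together with $\sum p_l\le1$ when $b>n$. For the lower bound keep a single term in (\ref{CP}). Take $l=\max(L,L_w)+K$ if $b>n$, and $l=L+K$ if $b<n$.

Lemma \ref{occ} requires $(ms)^lt_w\ge1$. This always holds for $ms\ge1$. For $q<ms<1$ it holds when $t\le t_w^{1+\varepsilon}$, with $\varepsilon$ small and $t_w$ large. Bounded values of $t_w$ in part (a) affect only the constants.

\smallskip\noindent{\it The term $C_O$.} If $\theta>x+1$, then (\ref{CO}) is bounded by (\ref{CP2}). If $\theta<x+1$, choose $l$ with $(ms)^lt\asymp1$. For large $t$ this exceeds $L+K$, and Lemma \ref{occ} gives $C_O(t,t)\gtrsim t^{1-\theta}$.

\smallskip\noindent{\it Upper bounds on $C_R$.} By (\ref{Wasy}), $T_l$ is piecewise geometric up to constants. Its ratio is
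\begin{itemize}
\item $by/(mq)\ge1$ for $l<\min(L,L_w)$, with strict inequality if $b>n$;
\item $by/m$ for $L_w\le l<L$;
\item at most $1/m$ for $l\ge L$.
\end{itemize}
The values at the break points are
\[
T_L\asymp t^{-\Gamma'-\delta}\min(1,t_w/t),\qquad
T_{L_w}\asymp t_w^{-\Gamma'-\delta}(t_w/t)^\kappa\quad(t\ge t_w).
\]

In phase II the second ratio is $y<1$, so $\sum T_l\asymp T_{\min(L,L_w)}$. This is the expression claimed in (a).

In phases I and III we have $\Gamma'>\Gamma$, and $\sum T_l\lesssim(L+1)(T_L+T_{\min(L,L_w)})$. Since $L\lesssim1+\ln t$, this is bounded by (\ref{CP2}) for $t\le t_w^{1+\varepsilon}$ whenever $\varepsilon(x+1)<\Gamma'-\Gamma$.

For (b) and (c) let $t\ge t_w$. The sum over $l\le L_w$ is $\lesssim T_{L_w}$, with a constant that may depend on $t_w$ if $b<n$. If $by<m$, the remaining sum is also $\lesssim T_{L_w}$. If $by\ge m$, then $m<c$, and the sum over $l\ge L_w$ is $\lesssim(L+1)T_L\lesssim t_wt^{-x-1}$. This proves all the upper bounds.

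\smallskip\noindent{\it Lower bounds from returns.} For fixed $t_w$ the free states contribute $F_0(t_w)R_0(t)$, which is of order $t^{-\kappa}$. Together with (\ref{CP2}) this proves (b).

It remains to show that $C\gtrsim T_{L_w}$ for $b>n$ and $t\ge t_w$. Put $l=L_w+K$, so that $p_l(t_w)\gtrsim1$. If $l>L$ or $t<2$, then $t/t_w$ is bounded and (\ref{CP2}) suffices. Otherwise $1/\Lambda_l\le t/4$. By Lemma \ref{ret}, a walker started in a trap $P_v$ of height $l$ is in $Q_v$ at time $t-1/\Lambda_l$ with probability $\asymp W_l/W_L$. From any state of $Q_v$ it can then take these steps:
\begin{enumerate}
\item hop to a sister subtree, at rate $(n-1)A_lr^l\asymp\Lambda_l$;
\item hop back into $P_v\cup O_v$, at rate $(m^l+a^l)r^l\asymp\Lambda_l$;
\item if it landed in $O_v$, hop to $P_v$, at rate $(ms)^l\asymp\mu_l\ge\Lambda_l$.
\end{enumerate}
Each rate is comparable to the total escape rate from the set occupied at that stage. So with probability $\gtrsim1$ the walker completes the steps in the remaining time $1/\Lambda_l$ and stays in $P_v$. It is then uniform on $P_v$, and $C\gtrsim m^{-l}W_l/W_L\asymp T_{L_w}$.
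\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Insert (\ref{H}) in the first equation of (\ref{level}). Since $nw_{l+1}-r^l=u_l$, we obtain
\[
\dot F_l=-(\Lambda_l-A_lu_l)F_l+A_l\sum_{j>l}n^{j-l}(u_jp_j+w_jo_j).
\]
In phase I, $\Lambda_l/q^l\to\Lambda$ and $A_lu_l/\Lambda_l\to d=(1-y)/(1-nr)$, both with errors $O(\nu^l)$. Also $o_l=O(\nu^l)$ uniformly in time, by Lemma \ref{occ}. Hence
\begin{equation}\label{limit}
\dot F_l=\Lambda q^l\Bigl[-(1-d)F_l+d\sum_{i\ge1}(nr)^i(F_{l+i}-F_{l+i-1})+O(\nu^l)\Bigr].
\end{equation}

We show that $f(\Lambda q^lt)$ solves this equation without the error term. The $q$-binomial theorem \cite{GR} states that
\[
\sum_{j\ge0}\frac{(y;q)_j}{(q;q)_j}\,z^j=\frac{(yz;q)_\infty}{(z;q)_\infty}\qquad(|z|<1).
\]
With $z=\xi q^k$ it gives the derivatives of the entire function $f$:
\[
f^{(k)}(0)=(-y)^k\,\frac{(\xi;q)_k}{(nr;q)_k}.
\]
Thus $f(0)=1$ and
\[
\frac{f^{(k+1)}(0)}{f^{(k)}(0)}=-\frac{y-nrq^k}{1-nrq^k}=-(1-d)+d\,\frac{nr(q^k-1)}{1-nrq^k}.
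\]
This is the Taylor expansion of
\[
f'(\tau)=-(1-d)f(\tau)+d\sum_{i\ge1}(nr)^i\bigl[f(q^i\tau)-f(q^{i-1}\tau)\bigr],
\]
which is the required equation.

Let $E_l(t)=\sup_{j\ge l}|F_j(t)-f(\Lambda q^jt)|$. Equation (\ref{limit}) involves only heights at least $l$, and $E_l(0)=0$. So for some constant $D$,
\[
E_l(t)\le Dq^l\int_0^t\bigl(E_l(\tau)+\nu^l\bigr)\,d\tau,\qquad\mbox{whence}\quad E_l(t)\le\nu^l\bigl(e^{Dq^lt}-1\bigr)
\]
by Gronwall's inequality. At $t=t_w$ and $l=L_w-N$ this tends to zero for every fixed $N$. Since $f$ decreases from $1$ to $0$, the heights with $|l-L_w|>N$ carry arbitrarily little weight for large $N$. It follows that
\[
\sum_l|p_l(t_w)-\varphi_l(t_w)|\to0 .
\]

Because $m<a$, both $\Lambda_l$ and $\Lambda_l-\Delta_l$ equal $\Lambda q^l(1+o(1))$. Hence (\ref{CP}) gives $C_P/g=\Pi+o(1)$, uniformly in $t$. By (\ref{CO}), $C_O=o(g)$. Finally, using only $p_l,o_l\le1$ and $y/r>a>m$,
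\[
C_R\lesssim\sum_lm^{-l}\min\{1,W_l/W_L\}\lesssim m^{-L}\asymp t^{-\Gamma'}=o(g).
\]

After a step to $\tilde r$, the occupations at time $t_w$ are unchanged. The inequalities (\ref{CP}), the bound $C_O\le e^{-t}$ and the last display hold for arbitrary occupations. They therefore apply with $\tilde r$ in place of $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We first show that the occupations vary slowly:
\begin{equation}\label{slow}
|\dot F_l(t)|+|\dot p_l(t)|+|\dot o_l(t)|\lesssim1/t\qquad\mbox{uniformly in } l .
\end{equation}
By symmetry, the height and type of the current state form a Markov chain. From every state of height below $j$, the traps and attractors of height $j$ are entered at rates $m^jw_j$ and $a^jw_j$. Put $\alpha_j=(m^j+a^j)w_j$ and $U_j=\sum_{i>j}\alpha_i$, so that $\alpha_j\asymp U_j\asymp q^j$.

Take any set of heights and types. Decompose its probability at time $t$ by the greatest height $j$ reached so far and by the first arrival there. Paths with $j=0$ contribute $e^{-U_0t}$ or nothing. Each $j\ge1$ contributes
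\[
I_j(t)=\alpha_j\int_0^te^{-U_{j-1}(t-\tau)}G_j(\tau)\,d\tau .
\]
Here $G_j(\tau)\le e^{-U_j\tau}$ is the probability of being in the set a time $\tau$ after arrival without having exceeded height $j$. Thus $I_j\le\alpha_jte^{-U_jt}$, and
\[
|\dot I_j|=|\alpha_jG_j-U_{j-1}I_j|\le\alpha_j(1+U_{j-1}t)e^{-U_jt}.
\]
Summation with (\ref{sum}) gives (\ref{slow}).

Now solve (\ref{level}) at time $t_w$, with left sides of order $1/t_w$. Since $|m^l\sigma_l|\lesssim\mu_l$,
\[
H_l=\frac{M_lF_{l-1}}{nA_{l-1}}+O\Bigl(\frac1{A_lt_w}\Bigr),\qquad
p_l+o_l=\Bigl(\frac{a^l}{\mu_l}+\frac{B_l(0)}{\Lambda_l}\Bigr)H_l+O\Bigl(\frac1{\Lambda_lt_w}\Bigr).
\]
Put $V_l=W_l/n^l$, which increases with $l$. The algebra that led to (\ref{rec}) gives
\[
F_l=\frac{V_l}{V_{l-1}}F_{l-1}+O\Bigl(\frac1{\Lambda_lt_w}\Bigr).
\]
Iterating, we find $|F_l-F_jV_l/V_j|\lesssim1/(\Lambda_jt_w)$ for all $l\le j$.

Choose $j=L_w-N$. Then $1/(\Lambda_jt_w)\lesssim\nu^N$. Lemma \ref{occ}, with $\omega_i\asymp i^{-1}\min(1,\Lambda_it_w)$, gives $1-F_j\lesssim(N+1)/L_w$. Let $t_w\to\infty$ and then $N\to\infty$. By (\ref{Wasy}),
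\begin{equation}\label{Fcrit}
F_l(t_w)=\min\{1,(l/L_w)^\chi\}+o(1)\qquad\mbox{uniformly in } l .
\end{equation}

Together with $o_l=O(\nu^l)$, this shows that $\sum_lo_l(t_w)\to0$. The exponential factors in (\ref{CP}) pass from $0$ to $1$ within a bounded number of heights around $L$. By (\ref{Fcrit}) such a range has vanishing weight. Hence $C_P/g=1-F_L(t_w)+o(1)$, where $L/L_w\sim\ln t/\ln t_w$.

Again $C_O=o(g)$ by (\ref{CO}). In (\ref{CR}) we use $\omega_l\lesssim1/(l+1)$ and $W_l/W_L\le n^{l-L}\le m^{l-L}$ for $l\le L$. This gives $C_R\lesssim m^{-L}\ln(L+2)$. Since $Lq^L\asymp1/t$,
\[
m^{-L}=(mr)^{\Gamma L}\le q^{\Gamma L}\asymp(tL)^{-\Gamma},
\]
so $C_R=o(g)$. This proves the limit law.

Ultrametricity follows as in \cite{BB}. If $t_2-t_1>t_1$, both sides of the relation tend to zero. Otherwise $\ln t_2\sim\ln t_1$, and
\[
\ln(t_3-t_1)=\max\{\ln(t_2-t_1),\ln(t_3-t_2)\}+O(1).
\]
The limit law is a continuous non-increasing function of $\ln t/\ln t_w$ that vanishes beyond $1$, so it turns this maximum into a minimum.
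\end{proof}

\section{Conclusion}

The aging behaviour of the hierarchical model of \cite{GRS} has been determined for all branching numbers. The exponents $\Gamma$ and $\Gamma+1$ are exact when the attractors branch fastest and empty quickly enough, and in that case the scaling function is an explicit series. The parameters $n$, $a$ and $s$ decide whether this regime is realized. The dynamics can be understood as follows:
\begin{itemize}
\item In phase I the walker sits in a trap whose escape time is of order $t_w$. This trap relaxes internally far more slowly than it empties, so $C$ factorizes into $g(t)$ and a survival probability.
\item The additional exponent $1$ is the chance, of order $t_w/t$, of having already found a trap deep enough to last for a time $t$.
\item Walkers that escape and come back give the exponent $\kappa$, which is set by the growth of the weights $W_l$. They can dominate at very late times in phase I, and they dominate from $t\approx t_w$ onwards in phase II.
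\item In phase III the walker typically remains at bounded height. Rare deep traps still control $C$, and their rarity adds $\delta$ to both exponents.
\item For $b=n$ the probability is spread over all heights up to $L(t_w)$. The resulting continuum of time scales makes the dynamics ultrametric.
\end{itemize}

Two limitations remain. The range $ms\le q$, in which the attractors themselves hold the walker, has not been treated. In phases II and III the autocorrelation function has been determined only up to constant factors. Beyond these points, equation (\ref{limit}) remains valid for any distribution of heights and is a natural starting point for the study of full temperature cycles.

\begin{thebibliography}{99}
\bibitem{Lundgren} L.~Lundgren, P.~Svedlindh, P.~Nordblad and O.~Beckman, Phys.\ Rev.\ Lett.\ {\bf 51}, 911 (1983).
\bibitem{Rieger} H.~Rieger, J.\ Phys.\ A {\bf 26}, L615 (1993).
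\bibitem{OS} A.~T.~Ogielski and D.~L.~Stein, Phys.\ Rev.\ Lett.\ {\bf 55}, 1634 (1985).
\bibitem{Schreck} M.~Schreckenberg, Z.\ Phys.\ B {\bf 60}, 483 (1985).
\bibitem{BZ} A.~Kh.~Bikulov and A.~P.~Zubarev, arXiv:2404.18123.
\bibitem{SH} P.~Sibani and K.~H.~Hoffmann, Phys.\ Rev.\ Lett.\ {\bf 63}, 2853 (1989).
\bibitem{Bouchaud} J.-P.~Bouchaud, J.\ Phys.\ I France {\bf 2}, 1705 (1992).
\bibitem{BD} J.-P.~Bouchaud and D.~S.~Dean, J.\ Phys.\ I France {\bf 5}, 265 (1995).
\bibitem{Yoshino} H.~Yoshino, J.\ Phys.\ A {\bf 30}, 1143 (1997); cond-mat/9604033.
\bibitem{GG} V.~Gayrard and O.~G\"un, arXiv:1501.02986.
\bibitem{FH} L.~R.~Fontes and A.~Hern\'andez, arXiv:2505.20083.
\bibitem{CLMS} A.~Cortines, O.~Louidor, H.~Ma and A.~Svejda, arXiv:2608.13361.
\bibitem{LL} L.~Laloux and P.~Le Doussal, Phys.\ Rev.\ E {\bf 57}, 6296 (1998); cond-mat/9705249.
\bibitem{CK} L.~F.~Cugliandolo and J.~Kurchan, J.\ Phys.\ A {\bf 27}, 5749 (1994).
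\bibitem{BB} E.~Bertin and J.-P.~Bouchaud, J.\ Phys.\ A {\bf 35}, 3039 (2002); cond-mat/0112187.
\bibitem{GRS} U.~Geppert, H.~Rieger and M.~Schreckenberg, J.\ Phys.\ A {\bf 30}, L393 (1997); cond-mat/9703235.
\bibitem{GR} G.~Gasper and M.~Rahman, {\it Basic Hypergeometric Series}, 2nd ed.\ (Cambridge University Press, 2004), Sec.~1.3.
\end{thebibliography}

\end{document}
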